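\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Forking and dividing for complete types over models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\def\abar{\bar{a}}
\def\bbar{\bar{b}}
\def\xbar{\bar{x}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\G{\mathbb{G}}
\def\M{\mathbb{M}}
\def\acl{\operatorname{acl}}
\def\cl{\operatorname{cl}}
\def\supp{\operatorname{supp}}
\def\tp{\operatorname{tp}}
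\def\NSOP{\operatorname{NSOP}}
\def\NTP{\operatorname{NTP}}
\def\SOP{\operatorname{SOP}}
\def\seq{\subseteq}
\def\vphi{\varphi}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\nind{\mathop{\mathpalette\Notind{}}}

\begin{document}

\begin{abstract}
We construct an $\aleph_0$-categorical $\NSOP_1$ theory in which every set is an extension base for nonforking, and yet every model $M$ has an elementary extension $N$ with a complete type over $N$ that forks, but does not divide, over $M$. This answers a question of Kaplan and Ramsey and two questions of Conant and Kruckman. A variant is $\aleph_0$-categorical and $\NSOP_1$, and fails the existence axiom. We also separate forking from dividing for complete types in a binary homogeneous structure with trivial algebraic closure, in which every type has an invariant global extension.
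\end{abstract}

\maketitle

\section{Introduction}

Dividing can often be computed directly, while forking has the advantage of the extension property. It is therefore useful to know when the two agree. They always do in simple theories. In $\NTP_2$ theories, Chernikov and Kaplan \cite{ChKa} showed that they agree over a set $C$ exactly when $C$ is an \emph{extension base for nonforking}, meaning that no type over $C$ forks over $C$.

Conant \cite{Co} proved that this equivalence fails in the Henson graphs, which are $\NSOP_4$ and have $\SOP_3$. There, all sets are extension bases and some \emph{formula} forks without dividing, although forking and dividing agree for \emph{complete types}. Kruckman and Ramsey \cite{KrRa} found the same pattern in $\NSOP_1$ theories. Conant and Kruckman \cite{CoKr} then gave two theories, one of them $\NSOP_1$, in which all sets are extension bases and a complete type forks without dividing. In both, the discrepancy arises because the domain of the type is not algebraically closed, and it disappears for types with algebraically closed domain. They were led to ask the following.

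\begin{question*}[{\cite[Question 2.20]{CoKr}}]
Do forking and dividing agree for complete types with algebraically closed domain
\begin{enumerate}
\item if all sets are extension bases for nonforking?
\item if the theory is $\NSOP$, or $\NSOP_1$, at least when the base is a model?
\end{enumerate}
\end{question*}

Kaplan and Ramsey \cite[Question 9.19]{KaRa} had earlier asked for the weakest form of (2), in which the theory is $\NSOP_1$ and both the base and the domain are models. Mutchnik \cite{Mu} has since constructed an $\NSOP_1$ theory in which some set is not an extension base. This settles (2) for arbitrary bases, but a failure of that kind cannot occur over a model, or under the hypothesis of (1). We show that all of these questions have a negative answer, even if their hypotheses are imposed together and $\aleph_0$-categoricity is added.

\begin{theoremA}
There is an $\aleph_0$-categorical $\NSOP_1$ theory $T$ with the following properties.
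\begin{enumerate}[$(a)$]
\item Every set is an extension base for nonforking.
\item For every set $C$ there are an algebraically closed set $B\supseteq C$ and a type in $S_1(B)$ that forks, but does not divide, over $C$.
\item For every model $M$ there are a model $N\succ M$ and a type in $S_1(N)$ that forks, but does not divide, over $M$. If $M$ is $\kappa$-saturated, then $N$ can be chosen $\kappa$-saturated.
\end{enumerate}
\end{theoremA}

The last clause is sharp: when $M$ is saturated, $N$ can be $|M|$-saturated, whereas it can never be $|M|^+$-saturated. Since $N$ is a model, the discrepancy in $(c)$ is not removed by adding imaginaries. The same construction gives an $\NSOP_1$ theory in which $\emptyset$ is not an extension base and which, unlike the theory in \cite{Mu}, is $\aleph_0$-categorical (Corollary \ref{no existence}).

The positive result of \cite{Co} on complete types extends to all homogeneous structures with free amalgamation in a finite relational language \cite[Section 4]{CoKr}. Our second theorem shows that it does not extend to disjoint amalgamation, even for binary structures whose constraints have at most three points.

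\begin{theoremB}
There is a homogeneous structure in a finite binary relational language whose theory has the following properties. For every set $C$, we have $\acl(C)=C$ and every type over $C$ has a $C$-invariant global extension. On the other hand, for every set $C$ there are an element $b$ and a type in $S_1(Cb)$ that forks, but does not divide, over $C$.
\end{theoremB}

The theory $T$ is built from Hrushovski's $\aleph_0$-categorical sparse graph. We color its edges with infinitely many colors, and add a sort of parameters. Each parameter selects some colors, and writes a list of two colors at each vertex. An edge with a selected color must have that color listed at one of its ends. Listing a new color at a generic vertex divides, and so selecting a new color forks. Sparsity ensures that suitable lists always exist, and so selecting a new color does not divide.

Adding a sort of generic colorings to a sparse graph is the idea behind Mutchnik's example \cite{Mu}, where the graph is a forest. The use of Hall's theorem to orient Hrushovski's graphs comes from work of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN}, who show that naming such an orientation destroys $\aleph_0$-categoricity. Our parameters record only the colors of the outgoing edges, which avoids this obstruction.

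\section{Model Theoretic Preliminaries}\label{prelim}

In this section, $\M$ is a monster model of a complete countable theory. Sets, tuples and models are small, and tuples may be infinite.

\begin{definition}
A formula $\vphi(\xbar,\bbar)$ \textbf{divides} over $C$ if $\{\vphi(\xbar,\bbar_i):i<\omega\}$ is inconsistent for some $C$-indiscernible sequence with $\bbar_0=\bbar$. It \textbf{forks} over $C$ if it implies a finite disjunction of formulas that divide over $C$. A type divides (forks) if it implies a formula that does. We write $A\ind^d_C B$ (resp.\ $A\ind^f_C B$) if $\tp(A/BC)$ does not divide (resp.\ fork) over $C$.
\end{definition}

We use basic forking calculus in simple theories, including the independence theorem over models, and the following standard facts (see \cite{TeZi,Wa}).

\begin{fact}\label{facts}$~$
\begin{enumerate}[$(a)$]
\item If $C\seq B$, then $A\ind^f_C B$ if and only if for every $B'\supseteq B$ there is $A'\equiv_B A$ with $A'\ind^d_C B'$.
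\item A formula divides (forks) over $C$ if and only if it divides (forks) over $\acl(C)$.
\item If $(\bbar_i)_{i<\omega}$ is $C$-indiscernible, then it is indiscernible over some model $D\supseteq C$ such that each $\tp(\bbar_n/D\bbar_{<n})$ is finitely satisfiable in $D$.
\end{enumerate}
\end{fact}

For $(c)$, one extends the sequence to order type $\omega+\omega^*$, makes it $C$-indiscernible in a Skolemization, and takes the Skolem hull of $C$ and the second half.

\begin{fact}[Chernikov--Ramsey \cite{ChRa}; see {\cite[Theorem 9.1]{KaRa}}]\label{CR}
The theory is $\NSOP_1$ if there is an automorphism invariant ternary relation $\ind$ which satisfies the following over every model $M$.
\begin{enumerate}[$(i)$]
\item Symmetry, monotonicity, and existence ($\abar\ind_M M$ for all $\abar$).
\item Strong finite character: if $\abar\nind_M\bbar$, then there is a formula in $\tp(\abar/M\bbar)$ all of whose solutions $\abar'$ satisfy $\abar'\nind_M\bbar$.
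\item The independence theorem: if $\abar_1\equiv_M\abar_2$, $\bbar_1\ind_M\bbar_2$, and $\abar_i\ind_M\bbar_i$ for $i=1,2$, then there is $\abar\ind_M\bbar_1\bbar_2$ with $\abar\equiv_{M\bbar_i}\abar_i$ for $i=1,2$.
\end{enumerate}
\end{fact}

Such a relation also provides a test for nondividing.

\begin{lemma}\label{test}
Let $\ind$ be as in Fact \ref{CR}, and let $C\seq B$. Suppose that for every model $D\supseteq C$ there is $\abar'\equiv_B\abar$ with $\abar'\ind_D B$. Then $\abar\ind^d_C B$.
\end{lemma}
\begin{proof}
Let $(\bbar_i)_{i<\omega}$ be $C$-indiscernible, where $\bbar_0$ enumerates $B$. Take $D$ as in Fact \ref{facts}$(c)$, and then $\abar'$ as in the hypothesis. We have $\bbar_n\ind_D\bbar_{<n}$ for all $n$. Otherwise $(ii)$ and finite satisfiability give a tuple $\bar d$ from $D$ with $\bar d\nind_D\bbar_{<n}$, contrary to $(i)$.

We find $\abar_n\ind_D\bbar_{\leq n}$ such that $\abar_n\bbar_i\equiv_D\abar'\bbar_0$ for all $i\leq n$. Let $\abar_0=\abar'$. Given $\abar_n$, choose $\abar''$ with $\abar''\bbar_{n+1}\equiv_D\abar'\bbar_0$, and apply $(iii)$ to $\tp(\abar_n/D\bbar_{\leq n})$ and $\tp(\abar''/D\bbar_{n+1})$. By compactness, $\tp(\abar/B)$ is consistent along the sequence.
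\end{proof}

\section{Sparse graphs}\label{graphs}

\begin{fact}[Hrushovski]\label{Hr}
There is an infinite graph, with at least one edge, whose theory $T_0$ is $\aleph_0$-categorical and simple, and in which
\begin{enumerate}[$(i)$]
\item every finite set $Y$ of vertices contains at most $2|Y|$ edges,
\item the empty set and all singletons are algebraically closed.
\end{enumerate}
\end{fact}

This is the $\aleph_0$-categorical Hrushovski construction for the predimension $2|Y|-|\mathrm{edges}(Y)|$, with a slowly growing control function. See \cite[Section 6.2.1]{Wa} for the method, and \cite[Section 5 and Appendix]{Ma} for a detailed treatment of such a graph. We need nothing about it beyond Fact \ref{Hr}.

Expand $T_0$ by definitions so that it eliminates quantifiers in a countable relational language $\cL_0$. Let $\G$ be its monster model, and write $\acl_0$ and $\ind^0$ for algebraic closure and nonforking independence in $\G$. We regard edges as two-element sets.

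\begin{definition}
Let $V_\emptyset\subset\G$ be algebraically closed. Let $(V_i)_{i\in I}$ be a finite family of algebraically closed sets containing $V_\emptyset$, which is independent over $V_\emptyset$. For $s\seq I$, put $V_s=\acl_0(V_\emptyset\cup\bigcup_{i\in s}V_i)$. We call $(V_s)_{s\seq I}$ an \textbf{independent system}.
\end{definition}

In an independent system we have $V_s\ind^0_{V_{s\cap t}}V_t$, and so $V_s\cap V_t=V_{s\cap t}$. Hence for each vertex or edge $z$ of $V_I$, there is a least $s$ such that $z$ lies in $V_s$. We call it the \textbf{support} of $z$, written $\supp(z)$. The next lemma is our only use of sparsity.

\begin{lemma}\label{orient}
Let $(V_s)_{s\seq I}$ be an independent system. To each edge $e$ of $V_I$ with nonempty support one can assign an endpoint $h(e)\in e$, so that $\supp(h(e))=\supp(e)$ and each vertex is assigned to at most two edges.
\end{lemma}
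\begin{proof}
We may treat each nonempty $s\seq I$ separately. Let $m=|s|$, let $F$ be a finite set of edges with support $s$, and let $Z$ be the set of those endpoints of edges in $F$ that have support $s$. By Hall's theorem (applied to two copies of each vertex) and compactness, it is enough to show $|F|\leq 2|Z|$.

Fix $n\geq 1$, and view each $V_i$ as a tuple. There is a family $(V_i^l:i\in s,\ l<n)$, independent over $V_\emptyset$, such that
$$
(V_i^{\eta(i)})_{i\in s}\equiv_{V_\emptyset}(V_i)_{i\in s}\quad\text{for all }\eta\colon s\to n.
$$
To obtain it, start with $(V_i)_{i\in s}$ and treat each $i\in s$ in turn. If $Y$ is the union of $V_\emptyset$ and the current members of the family other than $V_i$, replace $V_i$ by $n$ realizations of $\tp(V_i/Y)$ that are independent over $Y$. The family stays independent over $V_\emptyset$ by transitivity.

For each $\eta$, fix an automorphism $\sigma_\eta$ over $V_\emptyset$ sending $V_i$ to $V_i^{\eta(i)}$ for all $i\in s$. In the independent system generated by the $V_i^l$, the edges in $\sigma_\eta(F)$ have support $\{(i,\eta(i)):i\in s\}$. So $\bigcup_\eta\sigma_\eta(F)$ consists of $n^m|F|$ distinct edges.

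We now count their endpoints. A vertex in $Z$ has at most $n^m$ images under the maps $\sigma_\eta$. Any other endpoint $v$ of an edge in $F$ has support $t\subsetneq s$. If $v$ has $d$ conjugates over $V_\emptyset\cup\bigcup_{i\in t}V_i$, then it has at most $dn^{|t|}\leq dn^{m-1}$ images. By Fact \ref{Hr}$(i)$, there is a constant $K$, independent of $n$, such that
$$
n^m|F|\leq 2\left(n^m|Z|+Kn^{m-1}\right).
$$
Letting $n$ tend to infinity gives $|F|\leq 2|Z|$.
\end{proof}

\section{The theory $T$}\label{theory}

Let $\cL$ have three sorts: $V$ (vertices), $U$ (colors), and $X$ (parameters). It consists of $\cL_0$ on $V$, a relation $P\seq X\times U$, functions $f_0,f_1,f_2\colon X\times V\to U$, and a relation on $V\times V\times U$, which we write as $c(\{v,w\})=u$. Sorts may be empty.

\begin{definition}
A \textbf{configuration} is an $\cL$-structure $A$ such that $V(A)$ is isomorphic to an algebraically closed subset of a model of $T_0$, $c$ is a function from the set of edges of $V(A)$ to $U(A)$, and, for every $x\in X(A)$ and edge $e=\{v,w\}$,
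\begin{equation}\tag{$\dagger$}
P(x,c(e))\ \Rightarrow\ c(e)\in\{f_1(x,v),f_2(x,v),f_1(x,w),f_2(x,w)\}.
\end{equation}
We say $A$ is \textbf{full} if $P$ holds on all of $X(A)\times U(A)$.
\end{definition}

The function $f_0$ does not occur in $(\dagger)$, and will only matter in Lemma \ref{model}. Full configurations are only needed for Corollary \ref{no existence}.

A subset of a configuration is \textbf{closed} if it is itself a configuration with the induced structure. The least closed set containing $S$ is denoted $\cl(S)$. Its vertex set is $\acl_0(V(S))$ and its parameter set is $X(S)$. Its colors are those in $S$, together with the values of $c,f_0,f_1,f_2$ on these vertices and parameters. In particular, the closure of a finite set is finite.

All of our amalgamation problems are solved by the following lemma.

\begin{lemma}\label{amalg}
Let $(V_s)_{s\seq I}$ be an independent system, and let $\Delta$ be a nonempty family of subsets of $I$ that is closed under subsets. Let $(A_s)_{s\in\Delta}$ be configurations such that $V(A_s)=V_s$, $A_s\cap A_t=A_{s\cap t}$, and $A_t$ is a substructure of $A_s$ whenever $t\seq s$. Then there is a configuration $E$, containing each $A_s$ as a substructure, such that:
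\begin{enumerate}[$(i)$]
\item $E=V_I\cup\bigcup_{s\in\Delta}A_s\cup\{*\}$, where $*$ is a new color;
\item every instance of $P$ lies in some $A_s$, and every edge lying in no $A_s$ has color $*$;
\item if $x$ and $v$ do not lie in a common $A_s$, then each $f_j(x,v)$ is either $*$, or is the color $u$ of an edge at $v$ and satisfies $P(x,u)$.
\end{enumerate}
If every $A_s$ is full, then there is also a full configuration that contains each $A_s$ as a substructure and satisfies $(i)$.
\end{lemma}
\begin{proof}
The $A_s$ agree on their intersections. Define the universe, $P$, and $c$ by $(i)$ and $(ii)$; for the full version, let $P$ hold everywhere instead. Let $h$ be as in Lemma \ref{orient}. Suppose $x$ and $v$ do not lie in a common $A_s$. There are at most two colors $u$ such that $P(x,u)$ and $u=c(e)$ for some $e\in h^{-1}(v)$. List them as $f_1(x,v)$ and $f_2(x,v)$, filling unused places with $*$, and put $f_0(x,v)=*$.

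It remains to verify $(\dagger)$. Suppose $P(x,c(e))$, let $t\in\Delta$ be least such that $x\in A_t$, and put $s=t\cup\supp(e)$. If $s\in\Delta$, then $x$ and $e$ lie in $A_s$, where $(\dagger)$ holds. If $s\notin\Delta$, then $\supp(e)\neq\emptyset$, and so $v=h(e)$ is defined. Since $\supp(v)=\supp(e)$, no member of the given family contains both $x$ and $v$. Therefore $c(e)$ was listed as $f_1(x,v)$ or $f_2(x,v)$.
\end{proof}

We note two special cases. Taking $I=\{1\}$ and $\Delta=\{\emptyset\}$, we can enlarge the vertex set of a configuration to any algebraically closed superset. Taking $I=\{1,2\}$ and $\Delta=\{\emptyset,\{1\},\{2\}\}$, we can amalgamate two configurations disjointly over a common closed subset, after placing their vertex sets independently in $\G$. Both operations preserve finiteness.

\begin{proposition}\label{generic}
There is a complete $\aleph_0$-categorical theory $T$ whose monster model $\M$ is a configuration with $V(\M)\models T_0$, such that:
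\begin{enumerate}[$(a)$]
\item if $A\subset\M$ is closed, then any small configuration extending $A$ embeds in $\M$ over $A$;
\item every isomorphism between closed subsets of $\M$ is elementary;
\item $\acl(S)=\cl(S)$ for all $S\subset\M$.
\end{enumerate}
There is also a theory $T^+$ for which the same holds with ``full configuration'' in place of ``configuration''.
\end{proposition}
\begin{proof}
There are countably many finite configurations up to isomorphism. They include the empty one, and they amalgamate. So Fra\"{i}ss\'{e}'s construction gives a union $M$ of a countable chain of finite configurations with the extension property: for finite configurations $A\seq B$, every embedding of $A$ in $M$ extends to $B$. Since vertex sets can be enlarged, $V(M)$ realizes all $1$-types of $T_0$ over its finite subsets. Thus $V(M)\models T_0$.

Let $T$ say that the structure is a configuration with the extension property, and that $V$ is a model of $T_0$. This is first order because, modulo the $\aleph_0$-categorical theory $T_0$, the isomorphism type of a finite configuration is described by one formula. Given two models of $T$, the isomorphisms between their finite closed subsets form a back-and-forth system. This gives completeness, $\aleph_0$-categoricity, and $(b)$. Part $(a)$ follows by compactness, since a finite closed subset of an extension of $A$ meets $A$ in a closed set.

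For $(c)$, clearly $\cl(S)\seq\acl(S)$. If $a\notin\cl(S)$, amalgamate disjointly any finite number of copies of $\cl(Sa)$ over $\cl(S)$. By $(a)$ and $(b)$, $a\notin\acl(S)$. The proof for $T^+$ is the same.
\end{proof}

We identify $V(\M)$ with $\G$. In either theory, define
$$
\textstyle A\ind_C B\ \Leftrightarrow\ \cl(AC)\cap\cl(BC)=\cl(C)\ \text{ and }\ V(A)\ind^0_{V(C)}V(B).
$$

\begin{theorem}\label{nsop}
In both $T$ and $T^+$, the relation $\ind$ satisfies the conditions of Fact \ref{CR}. Hence both theories are $\NSOP_1$.
\end{theorem}
\begin{proof}
Invariance, symmetry, monotonicity, and existence are clear.

For strong finite character, suppose $\abar\nind_M\bbar$. If the vertex sets are dependent in $\G$, use an $\cL_0$-formula that witnesses forking. Otherwise there is some $d\in(\acl(M\abar)\cap\acl(M\bbar))\setminus M$. Choose $\theta(y,\abar)\in\tp(d/M\abar)$ such that $\theta(y,\abar')$ is algebraic for every $\abar'$. Let $\chi(y,\bbar)$ isolate the algebraic type $\tp(d/M\bbar)$. Then $\chi(y,\bbar)$ has no solution in $M$, and so $\exists y(\theta(y,\xbar)\wedge\chi(y,\bbar))$ is as required.

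For the independence theorem we may pass to closures. So let $A^1,A^2,B_1,B_2$ be enumerated closed sets containing $M$, with $A^1\equiv_M A^2$, $B_1\ind_M B_2$, and $A^i\ind_M B_i$. Put $V_\emptyset=V(M)$ and $V_i=V(B_i)$ for $i=1,2$. The independence theorem in $T_0$ gives a tuple $V_0\ind^0_{V_\emptyset}V_1V_2$ with the same $\cL_0$-type as $V(A^i)$ over $V_i$, for $i=1,2$. Then $V_0,V_1,V_2$ generate an independent system.

Let $A_0$ be a copy of $A^1$ over $M$ with vertex set $V_0$, whose colors and parameters outside $M$ are new objects, not in $\M$. Since $A^i\cap B_i=M=A_0\cap B_i$, the isomorphism $A^i\to A_0$ and the identity on $B_i$ combine to a bijection, which is $\cL_0$-elementary on vertices. Extend it to an injection on $\cl(A^iB_i)$ that is still $\cL_0$-elementary on vertices, and sends the remaining colors to new objects, different for $i=1$ and $i=2$. Let $A_{0i}$ be the image, with the transported structure.

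Put $A_\emptyset=M$, $A_1=B_1$, $A_2=B_2$, and $A_{12}=\cl(B_1B_2)$. These configurations satisfy the hypotheses of Lemma \ref{amalg}, where $\Delta$ consists of the proper subsets of $\{0,1,2\}$. Embed the resulting configuration (the full one, for $T^+$) in $\M$ over $A_{12}$, and let $A$ be the image of $A_0$. Then $A\equiv_{B_i}A^i$ by Proposition \ref{generic}$(b)$. Moreover $A\cap A_{12}=M$ and $V(A)\ind^0_{V_\emptyset}V_1V_2$, so $A\ind_M B_1B_2$.
\end{proof}

\section{Extension bases in $T$}\label{bases}

In this section we work in $T$. We obtain nonforking extensions by making no use of the new colors in the larger domain.

\begin{definition}
Let $A,B,C$ be closed, with $C\seq A\cap B$. We say $A$ is \textbf{free from $B$ over $C$} if $A\ind_C B$ and, for every color $u\in B\setminus C$, the following hold for all parameters $x$, edges $e$, and vertices $v$ of $\cl(AB)$.
\begin{enumerate}[(F1)]
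\item If $P(x,u)$ then $x\in B$.
\item If $c(e)=u$ then $e\seq B$.
\item If $f_j(x,v)=u$ for some $j$, then $x,v\in B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{free}
Suppose $A$ is free from $B$ over $C$.
\begin{enumerate}[$(a)$]
\item If $B'\supseteq B$ is closed, then some $A'\equiv_B A$ is free from $B'$ over $C$.
\item If $D$ is closed and $C\seq D\seq B$, then $A\ind_D B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Amalgamate a copy of $\cl(AB)$ with $B'$ over $B$ by Lemma \ref{amalg}, and embed the result in $\M$ over $B'$. Let $A'$ be the image of $A$, and put $E_0=\cl(A'B)$. Then $A'\equiv_B A$ and $E_0\cap B'=B$, so $A'\cap B'=C$. By transitivity of $\ind^0$, we get $A'\ind_C B'$.

Fix a color $u\in B'\setminus C$. Note that $u\neq *$, and that if $u\in E_0$ then $u\in B\setminus C$. By Lemma \ref{amalg}$(ii)$, any instance of $P(x,u)$ or $c(e)=u$ in $\cl(A'B')$ lies in $B'$ or in $E_0$. In the latter case it lies in $B$, since $A'$ is free from $B$ over $C$. This proves (F1) and (F2).

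Now suppose $f_j(x,v)=u$, where $x$ and $v$ are not both in $B'$. They are not both in $E_0$, again because $A'$ is free from $B$ over $C$. By Lemma \ref{amalg}$(iii)$, $P(x,u)$ holds and $u$ is the color of an edge at $v$. Then (F1) and (F2) give $x,v\in B'$, a contradiction.

Part $(b)$. By base monotonicity, $V(A)\ind^0_{V(D)}V(B)$. From this and $A\cap B=C$, it follows that all vertices and parameters in $\cl(AD)\cap B$ belong to $D$. Suppose $u$ is a color in $(\cl(AD)\cap B)\setminus D$. Then $u\in B\setminus C$, and so $u\notin A$. Thus $u$ has the form $c(e)$ or $f_j(x,v)$, with arguments in $\cl(AD)$. By (F2) and (F3), the arguments lie in $B$, and hence in $D$. But then $u\in D$, a contradiction.
\end{proof}

\begin{theorem}\label{existence}
If $A$ is free from $B$ over $C$, then $A\ind^f_C B$. Consequently, every set is an extension base for nonforking in $T$.
\end{theorem}
\begin{proof}
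Let $D\supseteq C$ be a model. By Lemma \ref{free}$(a)$, some $A'\equiv_B A$ is free from $\cl(BD)$ over $C$, and then $A'\ind_D B$ by Lemma \ref{free}$(b)$. So Lemma \ref{test} shows that freeness implies $\ind^d$. By Lemma \ref{free}$(a)$ and Fact \ref{facts}$(a)$, it implies $\ind^f$.

If $C\seq A$ are closed, then $A$ is trivially free from $C$ over $C$. Therefore closed sets are extension bases, and the general case follows from Fact \ref{facts}$(b)$.
\end{proof}

\section{A forking and nondividing complete type in $T$}\label{example}

We continue to work in $T$. Fix a closed set $C$, and a color $b\notin C$ such that $\neg P(x,b)$ for all $x\in X(C)$. Such a color exists by Proposition \ref{generic}$(a)$. Note that $Cb$ is closed.

\begin{lemma}\label{forks}
The formula $P(x,b)$ forks over $C$.
\end{lemma}
\begin{proof}
Choose an edge $\{v,w\}$ of $\G$ with $vw\ind^0_\emptyset V(C)$. Then $w\ind^0_v V(C)$ and $w\notin\acl_0(v)$, so $w\notin\acl_0(V(C)v)$. Similarly, $v\notin\acl_0(V(C)w)$.

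Extend $Cb$ to a structure with vertex set $\acl_0(V(C)vw)$, one new color $*$, no new parameters, and no new instances of $P$. Give the edge $\{v,w\}$ color $b$, and let all other new values of $c$ and the $f_j$ be $*$. No parameter is $P$-related to the color of a new edge, so $(\dagger)$ holds. Embed this configuration in $\M$ over $Cb$, keeping the same names.

We have $b\notin\cl(Cv)$, so $b$ has infinitely many conjugates $b_i$ over $Cv$. For each $j$, the formulas $f_j(x,v)=b_i$ are pairwise inconsistent. Thus $f_j(x,v)=b$ divides over $C$, and likewise $f_j(x,w)=b$. By $(\dagger)$,
\[
P(x,b)\vdash\bigvee_{j=1,2}\big(f_j(x,v)=b\vee f_j(x,w)=b\big).\qedhere
\]
\end{proof}

To find a nondividing completion of $P(x,b)$, we use domains that contain no vertices like $v$ and $w$.

\begin{definition}
A closed set $B\supseteq Cb$ is \textbf{anchored} if $b\in\cl(Cv)$ for every vertex $v\in B\setminus C$.
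\end{definition}

\begin{construction}\label{cons}
Suppose $D\seq B$ are closed and $b\in B\setminus D$. Let $B[D]$ be the extension of $B$ by a new parameter $a$ and a new color $*$, defined as follows. The only new instance of $P$ is $P(a,b)$. We put $f_1(a,v)=b$ for all vertices $v\in B\setminus D$, and let all other new function values be $*$. Since $D$ is closed and $b\notin D$, every edge of color $b$ has an endpoint outside $D$. So $B[D]$ is a configuration.
\end{construction}

\begin{lemma}\label{nondividing}
If $B$ is anchored, then some $p\in S_1(B)$ contains $P(x,b)$ and does not divide over $C$.
\end{lemma}
\begin{proof}
Embed $B[C]$ in $\M$ over $B$, and let $p$ be the type over $B$ of the image of $a$. We verify the hypothesis of Lemma \ref{test}. Let $D\supseteq C$ be a model, and put $B'=\cl(BD)$.

\noindent\textit{Case 1}: $b\in D$. Let $E=B'[C]$.

\noindent\textit{Case 2}: $b\notin D$. Let $E=B'[D]$. Since $B$ is anchored and $D$ is closed, we have $V(D)\cap B=V(C)$ in this case.

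In both cases, the substructure $B\cup\{a,*\}$ of $E$ is $B[C]$. In both cases, $f_j(a,v)\in D\cup\{*\}$ for all $j$ and all $v\in V(D)$, and so $D\cup\{a,*\}$ is closed in $E$. Embed $E$ in $\M$ over $B'$, and let $a'$ be the image of $a$. Then $a'\models p$ and $\cl(Da')\cap B'=D$. As $a'$ is not a vertex, this gives $a'\ind_D B$.
\end{proof}

\begin{lemma}\label{model}
If $\kappa$ is infinite and $|X(C)|\geq\kappa$, then there is an anchored $\kappa$-saturated model $N\prec\M$.
\end{lemma}
\begin{proof}
The set $Cb$ is anchored, and so is the union of any chain of anchored sets. We claim that if $B$ is anchored, $A\seq B$ has size less than $\kappa$, and $q\in S_1(A)$, then $q$ is realized in some anchored set containing $B$. Given this, the usual chain construction yields an anchored set $N$ that realizes all $1$-types over its subsets of size less than $\kappa$. By the Tarski--Vaught test, $N$ is as required.

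To prove the claim, take $d\models q$, and put $A'=\cl(Ad)$ and $B'=\cl(Bd)$. Since closures of finite sets are finite, $|A'|<\kappa$. Choose $x_0\in X(C)\setminus A'$. Let $B''$ be obtained from $B'$ by redefining
$$
f_0(x_0,v)=b\quad\text{for all vertices }v\in B'\setminus B.
$$
This is a configuration, because $f_0$ does not occur in $(\dagger)$. The substructures $B$ and $A'$ are unchanged. Embed $B''$ in $\M$ over $B$. The image is anchored since $x_0\in C$, and the image of $d$ realizes $q$ by Proposition \ref{generic}$(b)$ applied to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The theory $T$ is $\aleph_0$-categorical and $\NSOP_1$ by Proposition \ref{generic} and Theorem \ref{nsop}. Part $(a)$ is Theorem \ref{existence}. By Lemmas \ref{forks} and \ref{nondividing}, every anchored set carries a complete $1$-type that forks, but does not divide, over $C$.

For $(b)$, we may assume $C$ is closed by Fact \ref{facts}$(b)$, and then take $B=Cb$. For $(c)$, take $C=M$. The set $X(M)$ is infinite, and has size at least $\kappa$ if $M$ is $\kappa$-saturated. So Lemma \ref{model} provides $N$.
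\end{proof}

\begin{corollary}\label{no existence}
The theory $T^+$ is $\aleph_0$-categorical and $\NSOP_1$, and in $T^+$ the formula $x=x$ of sort $X$ forks over $\emptyset$.
\end{corollary}
\begin{proof}
Only the last assertion remains. When $C=\emptyset$, the configuration built in Lemma \ref{forks} has no parameters, and so it is full. The same proof therefore shows that $P(x,b)$ forks over $\emptyset$ in $T^+$, where this formula is equivalent to $x=x$.
\end{proof}

\section{A binary homogeneous example}\label{binary}

We now prove Theorem B; this section is independent of Sections \ref{graphs}--\ref{example}. We consider graphs with two kinds of edges, $r$ and $s$, in which certain closed walks are forbidden. To obtain amalgamation we name the proper segments of these walks, following a known method for classes with forbidden homomorphic images \cite{CSS,HuNe}.

Let $H$ be the set of all cyclic rotations of the words
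$$
rrr,\qquad sss,\qquad rsrssr
$$
and of their reversals. Let $W$ be the set of nonempty proper segments of words in $H$, and write $\bar w$ for the reversal of $w$. The language has two sorts $V$ and $X$ (which can be replaced by a unary predicate), relations $R_w\seq V\times V$ for $w\in W$, and relations $P,P_r,P_s\seq X\times V$.

\begin{definition}
Let $\cK$ be the class of structures satisfying the following, for all $u,w\in W$ and all (not necessarily distinct) elements.
\begin{enumerate}
\item $R_w(a,b)\to R_{\bar w}(b,a)$.
\item $R_u(a,b)\wedge R_w(b,c)\to R_{uw}(a,c)$, if $uw\in W$.
\item $\neg(R_u(a,b)\wedge R_w(b,a))$, if $uw\in H$.
\item $P(x,a)\wedge R_t(a,b)\to P_t(x,b)$, for $t\in\{r,s\}$.
\item $\neg(P_r(x,a)\wedge P_s(x,a))$.
\item $\neg(P(x,a)\wedge P(x,b)\wedge R_{rs}(a,b))$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{binary amalg}
Suppose $A,B\in\cK$ intersect in a common substructure $C$. Then $A\cup B$ carries a structure in $\cK$, extending $A$ and $B$, in which the relations between $a\in A\setminus C$ and $b\in B\setminus C$ depend only on the quantifier-free types of $a$ and $b$ over $C$.
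\end{lemma}
\begin{proof}
Call $A$ and $B$ the \emph{sides}, and call two elements \emph{opposite} if no side contains both. A \emph{walk} with label $w_1\cdots w_m$ is a sequence $a_0,\ldots,a_m$ such that each step $R_{w_i}(a_{i-1},a_i)$ holds in a side. For $w\in W$, declare $R_w(a,b)$ if there is a walk from $a$ to $b$ with label $w$. Add no new instances of $P$, and add the instances of $P_r$ and $P_s$ required by (4). Then (1), (2), and (4) hold.

Among any three consecutive steps of a walk, two consecutive ones lie in a common side. Otherwise both ends of the middle step are in $C$, so that it lies in both sides, which is absurd. By (2), a walk with label in $W$ can therefore be shortened to a single step, or to two steps joining opposite elements through a point of $C$. In particular, there are no new instances of $R_r$ or $R_s$. So a new instance $P_t(x,b)$ also joins opposite elements, and comes from $P(x,c)\wedge R_t(c,b)$ with $c\in C$. This shows that $A$ and $B$ are substructures, and proves the final assertion of the lemma.

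A failure of (3) gives a closed walk with label in $H$. It can be shortened in the same way to exactly two steps. These involve the same pair of points, and so contradict (3) in one side.

Suppose (5) fails at $x,a$. Then $x$ and $a$ are opposite, so there are $c,c'\in C$ with $P(x,c)$, $P(x,c')$, $R_r(c,a)$, and $R_s(c',a)$. Now $R_{rs}(c,c')$ holds in the side of $a$, and hence in $C$. This contradicts (6) in the side of $x$.

Suppose (6) fails at $x,a,b$. Since $P$ has no new instances, $x\in C$ and $a,b$ are opposite. So $R_r(a,c)$ and $R_s(c,b)$ for some $c\in C$. Then $P_r(x,c)$ and $P_s(x,c)$ both hold in $C$, contradicting (5).
\end{proof}

Thus the finite members of $\cK$ form a Fra\"{i}ss\'{e} class with disjoint amalgamation. Let $\M$ now be a monster model of the theory of its limit. This theory has quantifier elimination and trivial algebraic closure, and any small member of $\cK$ extending a set $C\subset\M$ embeds in $\M$ over $C$.

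\begin{proof}[Proof of Theorem B]
Fix $C\subset\M$. Given $\abar$, apply Lemma \ref{binary amalg} to $\M$ and a copy of $C\abar$ meeting $\M$ in $C$. Since the language is binary, this yields a $C$-invariant global extension of $\tp(\abar/C)$.

Let $G$ be the free group on $\rho,\sigma$. Form a bipartite graph $\Gamma$ with vertices $b_g,d_g$ for $g\in G$. For each integer $n\neq 0$, join $b_g$ to $d_{g\rho^n}$ by an $r$-edge, and to $d_{g\sigma^n}$ by an $s$-edge. Interpret $R_w$ as the existence of a walk whose edges spell $w$. Clearly (1) and (2) hold. If (3) fails then, after rotating and reversing, there is a closed walk spelling $rrr$, $sss$, or $rrsrss$. The first two are impossible in a bipartite graph. The third gives $\rho^k\sigma^l\rho^m\sigma^n=1$ with $l,m\neq 0$, which is impossible in $G$. So $\Gamma\in\cK$, with $X(\Gamma)=\emptyset$.

Embed the disjoint union of $C$ and $\Gamma$ in $\M$ over $C$, and let $(b,d)=(b_1,d_1)$. Left translation by $G$ preserves $\Gamma$, so all pairs $(b_g,d_g)$ have the same type over $C$.

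\noindent\textit{Claim 1}: $P(x,b)$ forks over $C$.

\noindent\textit{Proof}: For $t\in\{r,s\}$, let $\vphi_t(x,y,z)$ be $P(x,y)\wedge\neg P_t(x,z)$. By (4), the formulas $\vphi_r(x,b_{\rho^n},d_{\rho^n})$ are pairwise inconsistent, and so are the formulas $\vphi_s(x,b_{\sigma^n},d_{\sigma^n})$. Hence $\vphi_r(x,b,d)$ and $\vphi_s(x,b,d)$ divide over $C$. By (5), $P(x,b)$ implies their disjunction.

\noindent\textit{Claim 2}: Let $p(x,b)$ say that $x\in X\setminus C$, and that $P(x,b)$ is the only relation between $x$ and $Cb$. Then $p(x,b)$ determines a complete type over $Cb$, which does not divide over $C$.

\noindent\textit{Proof}: Let $(b^i)_{i<\omega}$ be $C$-indiscernible, with $b^0=b$. For $w\in\{r,s,rs\}$ we have $ww\in W$ and $ww\bar w\in H$. By (1)--(3), there are no elements $e_0,e_1,e_2$, distinct or not, such that $R_w(e_i,e_j)$ for all $i<j$. By indiscernibility, $\neg R_w(b^i,b^j)$ for all $i,j<\omega$. Moreover, no relation holds between any $b^i$ and an element of $C$. Extend $C\cup\{b^i:i<\omega\}$ by a new point $a$ of sort $X$, whose only relations are $P(a,b^i)$ for $i<\omega$. Conditions (4)--(6) hold vacuously at $a$, so this structure is in $\cK$. Therefore $\bigcup_{i<\omega}p(x,b^i)$ is consistent. Completeness follows from quantifier elimination.

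By the two claims, $p(x,b)$ forks, but does not divide, over $C$.
\end{proof}

\section{Final remarks}\label{final}

Kaplan, Ramsey, and Simon \cite{KRS} proved that every binary $\NSOP_3$ theory is simple. So no theory satisfies both Theorem A and Theorem B, and the structure in Section \ref{binary} must have $\SOP_3$, as the Henson graphs do. This leaves room for examples of higher arity, and for binary examples closer to the Henson graphs in the classification hierarchy.

\begin{question}
Let $M$ be homogeneous in a finite relational language, and suppose all sets are extension bases for nonforking in its theory. Must forking and dividing agree for complete types with algebraically closed domain
\begin{enumerate}
\item if the theory of $M$ is $\NSOP_1$?
\item if the language is binary and the theory of $M$ is $\NSOP_4$?
\end{enumerate}
\end{question}

\end{document}
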